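\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[On Multiple Lattice Tilings by Lee Balls]{On Multiple Lattice Tilings by Lee Balls: Almost All Dimensions, Periodic Points, and the Least Multiplicity for Radius Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Golomb and Welch conjectured, and Chen, Huang and Luo recently proved, that Lee balls of radius $r\ge2$ do not tile $\Z^n$ when $n\ge3$. We study the least $\lambda=\lambda(n,r)$ such that the translates of the ball by some lattice cover every point exactly $\lambda$ times. The lattice case of the conjecture says that $\lambda(n,r)>1$.

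We first show that, for every $r\ge2$, only $O_r(X\log z/\log X)$ dimensions $n\le X$ have $\lambda(n,r)\le z$. Thus the positive density obtained by Xiao and Zhou for $3\le r\le50$ becomes density one, for every radius and every multiplicity.

For $r=2$ we then treat all sufficiently large dimensions. If $n$ is a triangular number, we determine $\lambda(n,2)$ exactly; it is asymptotic to $n$ or to $2n$. Otherwise $\lambda(n,2)$ has order $n^2$, and even a multiple tiling with arbitrary centres has multiplicity at least $n^{1-o(1)}$. The main tool is a uniform bound on the periods of cyclotomic periodic points of $m-Z^2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A body that fails to tile may still cover space evenly if overlaps are allowed. Such multiple tilings have been studied since Furtw\"angler extended Minkowski's conjecture on lattice tilings by cubes to higher multiplicities. Haj\'os \cite{Hajos} proved the original conjecture and showed that the extension is false from dimension four on. In the plane, a centrally symmetric lattice octagon does not tile, yet its translates by $\Z^2$ cover almost every point equally often; see \cite{GRS}. A nonexistence theorem for tilings therefore leaves the question of multiple tilings open.

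\subsection{Golomb--Welch Conjecture}
The Lee ball of radius $r$ is $B^n(r)=\{b\in\Z^n:\sum_i|b_i|\le r\}$. Golomb and Welch \cite{GW} tiled $\Z^n$ by it for $n\le2$ and for $r=1$, and conjectured that no other case occurs. We refer to \cite{HK} for the history.

The lattice case was first attacked with symmetric polynomials \cite{Kim,Qureshi} and group-ring equations \cite{ZZ}. Leung and Zhou \cite{LZ} settled radius two. Xiao and Zhou \cite{XZ} developed both methods for general $r$. For each $3\le r\le50$ they excluded a set of dimensions of positive density, and they excluded all but two of the pairs $(n,r)$ in the conjectured range with $|B^n(r)|<2^{30}$. The conjecture has since been proved, first for lattices and then in general.

\begin{thm}[\cite{CHL1,CHL2}, Chen, Huang and Luo]\label{thm:CHL}
For $n\ge3$ and $r\ge2$, there is no tiling of $\Z^n$ by translates of $B^n(r)$.
\end{thm}

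\subsection{Multiple Lattice Tilings of $\Z^n$ by Lee Balls}
A lattice $\Lambda\subseteq\Z^n$ gives a \emph{$\lambda$-fold tiling} if every point lies in exactly $\lambda\ge1$ of the balls $c+B^n(r)$, $c\in\Lambda$. Its index $N$ then satisfies $\lambda N=|B^n(r)|$. Let $\lambda(n,r)$ be the least such $\lambda$. The lattice $\Z^n$ shows that $\lambda(n,r)\le|B^n(r)|$, and Theorem~\ref{thm:CHL} gives $\lambda(n,r)>1$ in its range.

Multiple tilings already occur in \cite{XZ}. The criteria there test whether the ball can be mapped evenly onto $\F_p$, that is, whether there is a multiple tiling of index $p$, and the ``bad'' primes of that paper are cases where there is one. Their positive-density results thus carry over to multiplicities prime to the finitely many primes used. The proofs of Theorem~\ref{thm:CHL}, by contrast, rely on the balls being disjoint. This leads to the following question.

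\begin{question}\label{que}
Fix $r\ge2$. Does $\lambda(n,r)$ tend to infinity with $n$, and how fast?
\end{question}

\subsection{Our Contribution}
Our first result holds for every radius.

\begin{thm}\label{thm:density}
For every $r\ge2$ there is a constant $C_r$ such that, for all $X\ge z\ge2$,
\[
\#\{n\le X:\lambda(n,r)\le z\}\le C_r\,X\,\frac{\log z}{\log X}.
\]
\end{thm}

So a fixed multiplicity occurs in only $O(X/\log X)$ dimensions up to $X$, and $\lambda(n,r)>n^\varepsilon$ outside a set of upper density $O_r(\varepsilon)$.

Our second result answers Question~\ref{que} for radius two, with no exceptional set. Recall that $|B^n(2)|=2n^2+2n+1$.

\begin{thm}\label{thm:two}
There are absolute constants $n_0$ and $C$ such that the following holds for $n\ge n_0$.
\begin{enumerate}[label=(\alph*)]
\item If $n$ is not a triangular number, then $\lambda(n,2)\ge(2n^2+2n+1)/C$.
\item If $n=v(v+1)/2$ with $v$ a positive integer, then
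\[
\lambda(n,2)=\begin{cases}n+v/2+1,&\text{if $v$ is even};\\ 2n+v+2,&\text{if $v$ is odd}.\end{cases}
\]
\end{enumerate}
\end{thm}

In case (a) we can drop the lattice hypothesis, and even allow negative weights.

\begin{thm}\label{thm:arbitrary}
There are absolute constants $n_0$ and $C$ with the following property. Let $n\ge n_0$ be non-triangular, and let $g:\Z^n\to\Z$ be bounded, with $\sum_{b\in B^n(2)}g(w-b)=\lambda\ne0$ for all $w$. Then every prime power $p^a$ dividing $|B^n(2)|$ with $p>C$ divides $\lambda$. Consequently $|\lambda|\gg_\varepsilon n^{1-\varepsilon}$ for every $\varepsilon>0$.
\end{thm}

Both theorems on radius two rest on the next statement. Here $\sigma_j$ is the automorphism $\zeta\mapsto\zeta^j$ of $\Q(\zeta)$.

\begin{thm}\label{thm:periodic}
Let $m$ be a sufficiently large integer and $f(Z)=m-Z^2$. Let $\zeta$ be any root of unity of order prime to $6$. If $x\in\Z[\zeta]$ is real and $\sigma_2x=f(x)$, then $x$ has period at most $3$ under $f$.
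\end{thm}

For fixed $m$, Dvornicich and Zannier \cite{DZ} showed that $f$ has only finitely many cyclotomic preperiodic points. We need uniformity in $m$, and our proof is different.

We use several ideas from earlier work. The character equations come from \cite{ZZ,XZ}, and the Frobenius congruence modulo $3$ was applied to Lee tilings in \cite{LZ}. Combining such a congruence with an auxiliary polynomial follows Dobrowolski \cite{Dob}; see \cite{AD} for its use in abelian fields. Lemma~\ref{lem:gap} is a form of Runge's method, and the count in Section~\ref{sec:density} is in the style of \cite{BP}.

For $r\ge3$ we do not prove that $\lambda(n,r)\to\infty$ along all dimensions; see Section~\ref{sec:conclusion}.

\subsection{Organization of the paper}
Section~\ref{sec:pre} turns multiple tilings into equations for cyclotomic integers. Section~\ref{sec:density} proves Theorem~\ref{thm:density}, Section~\ref{sec:periodic} proves Theorem~\ref{thm:periodic}, and Section~\ref{sec:two} deduces Theorems~\ref{thm:two} and~\ref{thm:arbitrary}.

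\section{Notations and Preliminaries}\label{sec:pre}
Implied constants depend only on $r$. In statements about tilings, $m=2n$.

\subsection{Multiple Tilings and Characters}
Define a polynomial with rational coefficients by
\[
P_r(X_1,\dots,X_r;M)=[q^r]\,(1-q^2)^{M/2}\exp\Bigl(\sum_{j\ge1}X_j\frac{q^j}{j}\Bigr).
\]
For instance, $2P_2=X_1^2+X_2-M$. Let $\Lambda$ have finite index $N$, and write $G=\Z^n/\Lambda$ multiplicatively, with identity $e$. If $g_1,\dots,g_n$ are the images of the standard basis vectors, put
\[
T=e+\sum_{i=1}^n(g_i+g_i^{-1})\in\Z[G].
\]
As usual, $G$ also denotes the sum of all group elements, and $T^{(j)}$ is the image of $T$ under $g\mapsto g^j$. The following lemma is the multiple version of \cite[Theorem~1.8]{XZ}.

\begin{lem}\label{lem:char}
For every character $\chi$ of $G$,
\[
\sum_{b\in B^n(r)}\chi(b)=P_r\bigl(\chi(T),\chi^2(T),\dots,\chi^r(T);m\bigr).
\]
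The lattice $\Lambda$ gives a multiple tiling if and only if this vanishes for all $\chi\ne1$.
\end{lem}
\begin{proof}
The left side is the coefficient of $q^r$ in
\[
\frac1{1-q}\prod_{i=1}^n\frac{1-q^2}{(1-\chi(g_i)q)(1-\chi(g_i)^{-1}q)}=(1-q^2)^n\exp\Bigl(\sum_{j\ge1}\chi^j(T)\frac{q^j}j\Bigr).
\]
A multiple tiling means that the ball is mapped evenly onto $G$, so the second assertion follows by Fourier inversion.
\end{proof}

\begin{defn}
Let $\zeta$ be a root of unity of order prime to $r!$. A real number $x\in\Z[\zeta]$ is an \emph{$(r,m)$-solution} if $P_r(\sigma_1x,\dots,\sigma_rx;m)=0$.
\end{defn}

If $\Lambda$ gives a multiple tiling and $\chi\ne1$ has order prime to $r!$, then $\chi(T)$ is an $(r,m)$-solution. If the order of $\chi$ is a power of a prime $p$, then
\begin{equation}\label{eq:cong}
\chi(T)\equiv m+1\quad\text{modulo the unique prime of $\Z[\zeta]$ above $p$}.
\end{equation}

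\begin{example}\label{ex}
In both constructions below, $G$ is cyclic.
\begin{enumerate}[label=(\alph*)]
\item Let $r$ be odd and $|G|=2n+1$ prime to $r!$. Take $T=G$. Since $P_r(0,\dots,0;m)=0$, we get a multiple tiling of index $2n+1$.
\item Let $r=2$ and $m=v(v+1)$. Write $v^2+1=aN$ with $N$ odd and $a\in\{1,2\}$, and let $|G|=N$. The multiset $T=aG+ve$ is inverse-closed, has size $m+1$, and contains $e$ an odd number of times, so it has the required form. Every $\chi\ne1$ has $\chi(T)=\chi^2(T)=v$, and we get a multiple tiling of index $N$. As $2|B^n(2)|=(v^2+1)(v^2+2v+2)$, its multiplicity is the number in Theorem~\ref{thm:two}(b).
\end{enumerate}
\end{example}

\subsection{Expansions in Powers of $\sqrt m$}
Let $H_r(Y)=r!\,[q^r]e^{Yq-q^2/2}$ be the Hermite polynomial. It is monic with integer coefficients and has $r$ simple real zeros. Let $\E$ be its splitting field.

\begin{lem}\label{lem:exp}
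Let $m$ be large, let $x\in\Z[\zeta]$ be an $(r,m)$-solution, and let $\Gamma$ be the Galois group of a subfield of $\Q(\zeta)$ containing $x$. For $\tau\in\Gamma$, let $\xi_\tau$ be the zero of $H_r$ nearest to $\tau x/\sqrt m$. There are power series $y_\tau(s)$ with $y_\tau(0)=\xi_\tau$, holomorphic and $O(1)$ on a disc $|s|\le s_0(r)$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item The series $\bx_\tau=t\,y_\tau(1/t)$ satisfy $P_r(\bx_{\sigma_1\tau},\dots,\bx_{\sigma_r\tau};t^2)=0$ and $\bx_\tau(\sqrt m)=\tau x$.
\item The $i$-th coefficient of $y_\tau$ lies in a finite subset of $\E$ depending only on $r$ and $i$.
\item If $\xi_{\rho\tau}=\xi_\tau$ for all $\tau$, then $\rho x=x$. If all $\xi_\tau$ vanish, then $x=0$.
\item If $r=2$, then $\xi_\tau=\pm1$ and $y_\tau\in\Z[[s/4]]$.
\end{enumerate}
\end{lem}
\begin{proof}
Replacing $q$ by $sq$ in the definition of $P_r$ gives
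\[
r!\,s^rP_r(Y_1/s,\dots,Y_r/s;s^{-2})=H_r(Y_1)+sR(Y_1,\dots,Y_r,s),
\]
where $R$ is a rational polynomial of total degree less than $r$ in the $Y_j$. So for $s=m^{-1/2}$ the numbers $Y_\tau=\tau x/\sqrt m$ satisfy
\[
H_r(Y_\tau)=-sR(Y_{\sigma_1\tau},\dots,Y_{\sigma_r\tau},s)\qquad(\tau\in\Gamma).
\]
Taking $\tau$ with $|Y_\tau|$ maximal shows that all $Y_\tau$ are $O(1)$. Hence $Y_\tau=\xi_\tau+O(s)$.

Apply to the equation indexed by $\tau$ the local inverse of $H_r$ that sends $0$ to $\xi_\tau$. Each equation involves at most $r$ unknowns. So there are $\delta,s_0>0$, depending only on $r$, such that for $|s|\le s_0$ the new right sides form a contraction of the polydisc $\max_\tau|Y_\tau-\xi_\tau|\le\delta$. Its fixed point $(y_\tau(s))$ is holomorphic in $s$, and uniqueness gives (a).

Starting from $(\xi_\tau)$, we obtain the coefficients up to order $i$ after $i$ iterations. They lie in $\E$ and depend only on the $\xi_{\sigma_j\tau}$ with $j$ a product of $i$ integers from $[1,r]$. This gives (b). Part (c) follows from uniqueness; if $0$ is a zero of $H_r$, then $r$ is odd and the zero vector solves the system. For $r=2$ the system is $y_\tau=\xi_\tau\sqrt{1-sy_{\sigma_2\tau}}$, and $\sqrt{1-4z}\in\Z[[z]]$ gives (d).
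\end{proof}

\section{Nonexistence Results for Almost All Dimensions $n$}\label{sec:density}
We show that a nonzero solution in a small cyclotomic field forces one of a few explicit functions of $m$ to be very close to an integer. The implications are
\[
\text{Lemma~\ref{lem:corr}}\Rightarrow\text{Proposition~\ref{pro:thin}}\Rightarrow\text{Theorem~\ref{thm:density}}.
\]

\begin{lem}\label{lem:corr}
Let $p$ be an odd prime and let $\xi$ be an even function from $\Gamma=\F_p^*$ to the zeros of $H_r$, not identically zero. Then there are $k=O(1)$, elements $\rho_1,\dots,\rho_k\in\Gamma$ and a character $\psi$ of $\Gamma$ with
\[
\sum_{\tau\in\Gamma}\psi(\tau)\,\xi_{\rho_1\tau}\cdots\xi_{\rho_k\tau}\ne0.
\]
Moreover, either $\psi=1$ and $k$ is odd, or $\psi$ is the Legendre symbol and $p\equiv1\pmod4$.
\end{lem}
\begin{proof}
Choose a character $\omega$, of order $d$ say, with $\hat\xi(\omega):=\sum_\tau\omega(\tau)\xi_\tau\ne0$. It is even. Fix an even integer $c_1$ such that the maximal abelian subfield of $\E$ lies in the $c_1$-th cyclotomic field. Put $g=\gcd(d,c_1)$ and
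\[
A=\{a\in(\Z/d\Z)^*:a\equiv1\bmod g\}.
\]
For $a\in A$, the automorphism $\sigma_a$ of $\Q(\omega)$ extends to one fixing $\E$. Hence $\hat\xi(\omega^a)\ne0$.

For $k\ge2$, every class $b$ modulo $d$ with $b\equiv k\pmod g$ is a sum of $k$ elements of $A$. It suffices to check this modulo each maximal prime power dividing $d$. If the prime divides $g$, use $k-1$ ones and $b-k+1$. Otherwise the prime is odd, and every residue is a sum of two units.

If $d$ is odd, take $b=0$ and $k=3g$. If $d$ is even, take $b=d/2$ and $k\equiv b\pmod g$ with $2\le k\le g+1$. Write $b=a_1+\dots+a_k$ with $a_i\in A$, and put $\psi=\omega^b$. This character is even, so it has the stated form. If we multiply the sum in the lemma by $\prod_i\omega^{a_i}(\rho_i)$ and add over all $\rho_i$, we get $(p-1)\prod_i\hat\xi(\omega^{a_i})\ne0$.
\end{proof}

\begin{pro}\label{pro:thin}
There are $c,p_0>0$, depending only on $r$, with the following property. Only $O(X^{1-c})$ integers $m\in(X,2X]$ admit a nonzero $(r,m)$-solution in the $p$-th cyclotomic field for some prime $p_0<p\le X^c$.
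\end{pro}
\begin{proof}
Let $X$ be large. Take $p_0\ge r$ so large that $\sqrt p\notin\E$ for $p>p_0$. Given such a solution $x$, apply Lemma~\ref{lem:exp} with $\Gamma=\F_p^*$, and then Lemma~\ref{lem:corr}. Put $\gamma=1$ if $\psi=1$ and $\gamma=\sqrt p$ otherwise. The trace of $\gamma\prod_i\rho_ix$ is the integer $\gamma\sum_\tau\psi(\tau)\prod_i\bx_{\rho_i\tau}(\sqrt m)$. Truncating the expansion, we find that $\phi(m)$ is within $O(p^2X^{-2})$ of an integer, where
\[
\phi(M)=\gamma\sum_{i=0}^{k+3}\alpha_iM^{(k-i)/2}.
\]
Each $\alpha_i$ is a sum of $p-1$ terms from a fixed finite subset of $\E$. So there are $p^{O(1)}$ possible functions $\phi$ for each $p$. The leading coefficient $\alpha_0$ is a nonzero algebraic integer of $\E$ with conjugates $O(p)$, so $|\alpha_0|\ge p^{-O(1)}$.

Fix $\phi$, put $l=\lceil k/2\rceil$, and let $\eta>0$ be small. Suppose that $p\le X^\eta$, and that integers $m_0<\dots<m_l$ in an interval of length $X^\eta$ all lead to $\phi$. Put $V=\prod_{i<j}(m_j-m_i)\le X^{O(\eta)}$. By the mean value theorem for divided differences, there is $\mu\in(X,2X]$ with
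\[
S:=\sum_{i=0}^l\frac{V\phi(m_i)}{\prod_{j\ne i}(m_i-m_j)}=\frac{V\phi^{(l)}(\mu)}{l!}
=V\mu^{k/2-l}\left(\gamma\alpha_0\binom{k/2}{l}+O(p^2X^{-1/2})\right).
\]
The coefficients of the $\phi(m_i)$ are integers, so $S$ is within $X^{-2+O(\eta)}$ of an integer.

If $k$ is odd, the right side gives $|S|=X^{-1/2+O(\eta)}$, a contradiction. If $k$ is even, then $\gamma=\sqrt p$, and $V\sqrt p\,\alpha_0$ is within $X^{-1/2+O(\eta)}$ of an integer. The difference is an algebraic integer of bounded degree with conjugates at most $X^{O(\eta)}$, and it is nonzero because $\sqrt p\notin\E$. So its absolute value is at least $X^{-O(\eta)}$, again a contradiction.

Thus each $\phi$ accounts for $O(X^{1-\eta})$ values of $m$. For $c$ small in terms of $\eta$, the number of functions $\phi$ with $p\le X^c$ is $O(X^{\eta/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
As a polynomial in $n$, the size $|B^n(r)|$ has degree $r$, and its values at $n=0,1$ are $1$ and $2r+1<3^r$. So it is not a constant multiple of $(2n+1)^r$, and it has an irreducible factor $Q\in\Z[n]$ coprime to $2n+1$. After enlarging $p_0$, every prime $p>p_0$ dividing $Q(n)$ divides $|B^n(r)|$ and does not divide $2n+1$.

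We may assume $p_0\le z\le X^c$, and it suffices to count $n\in(X/2,X]$. Discard the $O(X^{1-c})$ values for which $m=2n$ is counted in Proposition~\ref{pro:thin}. Suppose that $\lambda(n,r)\le z$ and that a prime $p\in(z,X^c]$ divides $Q(n)$. Then $p$ divides the index $N$ of a multiple tiling, so $G$ has a character $\chi$ of order $p$. The solution $\chi(T)$ must be zero, and \eqref{eq:cong} gives $p\mid2n+1$, a contradiction.

So $Q(n)$ has no prime factor in $(z,X^c]$. Let $\varrho(p)$ be the number of roots of $Q$ modulo $p$. By the prime ideal theorem, $\sum_{p\le y}\varrho(p)/p=\log\log y+O(1)$. The upper bound sieve \cite[Theorem~2.2]{HR} now bounds the number of such $n$ by
\[
O\Bigl(X\prod_{z<p\le X^c}\bigl(1-\varrho(p)/p\bigr)\Bigr)=O\Bigl(X\frac{\log z}{\log X}\Bigr).\qedhere
\]
\end{proof}

\section{Cyclotomic Periodic Points}\label{sec:periodic}
In this section $m$, $f$ and $x$ are as in Theorem~\ref{thm:periodic}, and $f^j$ denotes the $j$-th iterate. The field $\Q(x)$ is abelian. Let $\Gamma$ be its Galois group, let $d=|\Gamma|$, and let $\sigma\in\Gamma$ be the restriction of $\sigma_2$. Every conjugate of $x$ is periodic under $f$, with period equal to the order $L$ of $\sigma$. Every periodic point $z$ has $|z|\le\sqrt m+1$, because $|f(z)|>|z|$ outside this disc.

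We first show that $d$ is small compared with $m$, and then use this to replace the integer $m$ by an indeterminate.

\subsection{Bounding the Degree}
We use the classification of periodic curves due to Medvedev and Scanlon.

\begin{thm}[{\cite[Theorem~6.24]{MS}; see also \cite[Section~2]{Nguyen}}]\label{thm:MS}
Let $f\in\C[Z]$ have degree $\delta\ge2$, and suppose it is not linearly conjugate to $Z^\delta$ or to plus or minus a Chebyshev polynomial. Let $\tilde f$ have the least degree $\ge2$ among the polynomials commuting with an iterate of $f$. Every irreducible plane curve that is periodic under $(f,f)$ is a line parallel to an axis, or has the form $Z=g(Y)$ or $Y=g(Z)$. Here $g=\ell\circ\tilde f^j$, where $j\ge0$ and $\ell$ is a linear polynomial commuting with an iterate of $f$.
\end{thm}

Our $f$ satisfies the hypothesis, since its critical orbit is infinite, and we may take $\tilde f=f$. If $\ell(Z)=aZ+b$ commutes with the even polynomial $f^i$, it permutes the critical points, whose sum is zero. So $b=0$, and $f^i(0)\ne0$ then forces $a=1$. Thus $g=f^j$.

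\begin{lem}\label{lem:aux}
Let $\mathcal I\subseteq\Z_{\ge0}^2$ be nonempty and closed under decreasing coordinates, with all coordinates less than $2^h$. Let $\mathcal M$ be a lattice of rational polynomials containing $\bigoplus_{(i,j)\in\mathcal I}\Z Y^iZ^j$ with index $3^{\eta|\mathcal I|}$. If $3^\eta>|\mathcal I|(\sqrt m+1)^{2h}$, then some nonzero $F\in\mathcal M$ satisfies $|F(y,z)|<1$ for all periodic points $y,z$ of $f$.
\end{lem}
\begin{proof}
For $i=\sum_{s<h}i_s2^s$ in binary, put $\phi_i(Z)=\prod_sf^s(Z)^{i_s}$. This integer polynomial has degree $i$ and leading coefficient $\pm1$, and $|\phi_i|\le(\sqrt m+1)^h$ at periodic points. The products $\phi_i(Y)\phi_j(Z)$ with $(i,j)\in\mathcal I$ form a basis of the smaller lattice. By Minkowski's theorem, some nonzero $F\in\mathcal M$ has all its coordinates in this basis at most $3^{-\eta}$ in absolute value.
\end{proof}

\begin{pro}\label{pro:degree}
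We have $d\le(\log m)^5$.
\end{pro}
\begin{proof}
Put $D=\lceil(\log m)^2\rceil$ and $x'=\sigma_3x$. The Frobenius congruence says that $(x'-x^3)/3$ is an algebraic integer. Let $\mathcal I=\{(i,j):i+3j<3D\}$, and let $\mathcal M$ be spanned by the polynomials $Y^i((Z-Y^3)/3)^j$ with $(i,j)\in\mathcal I$. The exponent $\eta$ in Lemma~\ref{lem:aux} is the mean of $j$ over $\mathcal I$, namely $(D-1)/3$. Since $h=O(\log\log m)$, the lemma applies. The algebraic integer $F(x,x')$ has all its conjugates in the open unit disc, so it vanishes.

Let $F_1$ be a $\Q$-irreducible factor of $F$ with $F_1(x,x')=0$. Its degree is less than $3D$. Applying $\sigma_2$ shows that $F_1(f(Y),f(Z))$ also vanishes at $(x,x')$. If these two polynomials are coprime, B\'ezout's theorem applied to the $d$ conjugates of $(x,x')$ gives $d\le18D^2$.

Otherwise $(f,f)$ maps the curve $F_1=0$ into itself, so one of its components is periodic. If that component is parallel to an axis, so are its conjugates, and $d<3D$. If not, it is $Z=f^j(Y)$ or $Y=f^j(Z)$, with $2^j<3D$. This component is defined over $\Q$, so it is the whole curve. As $x'\equiv x^3\pmod3$, we obtain $u(x)\equiv0\pmod3$, where
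\[
u(Y)=Y^3-f^j(Y)\qquad\text{or}\qquad u(Y)=f^j(Y^3)-Y.
\]
In either case $u$ has leading coefficient $\pm1$ and degree $\delta$ with $3\le\delta\le9D$.

Apply Lemma~\ref{lem:aux} again, with $\mathcal I=\{(i,0):i<\delta D\}$ and with $\mathcal M$ spanned by the $Y^a(u/3)^b$ for $a<\delta$ and $b<D$. Now $\eta=(D-1)/2$. As before, the resulting polynomial vanishes at $x$, so $d<9D^2$. In all cases $d\le18D^2\le(\log m)^5$.
\end{proof}

\subsection{Bounding the Period}
Work in the field $\mathbb K=\C((t^{-1/2}))$, and write $\deg$ for the degree in $t$. The series of Lemma~\ref{lem:exp} satisfy
\begin{equation}\label{eq:formal}
\bx_{\sigma\tau}=t^2-\bx_\tau^2,\qquad\deg(\bx_\tau-\xi_\tau t)<1\qquad(\tau\in\Gamma).
\end{equation}
This system has only one solution in $\mathbb K^\Gamma$. Indeed, a second solution $(z_\tau)$ satisfies $\deg(z_{\sigma\tau}-\bx_{\sigma\tau})=\deg(z_\tau-\bx_\tau)+1$ for all $\tau$, which forces $z_\tau=\bx_\tau$.

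Write $\bx_\tau=\sum_{\omega\in\hat\Gamma}\omega(\tau)u_\omega$. The equations in \eqref{eq:formal} become
\begin{equation}\label{eq:fourier}
\sum_{\omega'\omega''=\omega}u_{\omega'}u_{\omega''}+\omega(\sigma)u_\omega=\begin{cases}t^2,&\omega=1;\\0,&\omega\ne1.\end{cases}
\end{equation}
Let $W_j$ be the $\C$-span of the series
\begin{equation}\label{eq:traces}
t^{2b}\sum_{\tau\in\Gamma}\bx_{\rho_1\tau}\cdots\bx_{\rho_a\tau}\qquad(a+2b\le j,\ \rho_i\in\Gamma).
\end{equation}
Each series \eqref{eq:traces} takes an integer value at $t=\sqrt m$, namely $m^b$ times a trace. By Fourier inversion in the $\rho_i$, the space $W_j$ is also spanned by the $t^{2b}u_{\omega_1}\cdots u_{\omega_a}$ with $a+2b\le j$ and $\omega_1\cdots\omega_a=1$. In particular $W_iW_j\subseteq W_{i+j}$.

Put $k=\lceil30\log\log m\rceil$. By Proposition~\ref{pro:degree}, $k\ge3\log_2d+2$.

\begin{lem}\label{lem:gap}
Every element of $W_{6k}$ of negative degree has degree less than $-k^3$.
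\end{lem}
\begin{proof}
Suppose some element has degree $-j$ with $1\le j\le k^3$. By Lemma~\ref{lem:exp} and Cauchy's estimate, the coefficient of $t^{6k-i}$ in a generator \eqref{eq:traces} of $W_{6k}$ lies in $4^{-i}\Z$ and has size at most $e^{O(k+i)}$.

Truncate the generators after the term $t^{-j}$. The truncations are rational vectors of length $O(k^3)$, and their span contains $t^{-j}$. By Cramer's rule, some integer combination $z$ of $O(k^3)$ generators, with coefficients at most $e^{O(k^6)}=m^{o(1)}$, has degree exactly $-j$. Its leading coefficient has absolute value $m^{o(1)}$, and its remaining terms contribute at most $m^{-(j+1)/2+o(1)}$ at $t=\sqrt m$. So the integer $z(\sqrt m)$ has absolute value $m^{-j/2+o(1)}$, strictly between $0$ and $1$. This is impossible.
\end{proof}

\begin{lem}\label{lem:lift}
There are a field $\C(t^2)\subseteq\F\subseteq\mathbb K$ with $[\F:\C(t^2)]\le2$ and a $\C$-linear map $W_k\to\F$, $z\mapsto\tilde z$, such that:
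\begin{enumerate}[label=(\alph*)]
\item $\deg(z-\tilde z)<0$ for all $z$, and the map fixes $1$ and $t^2$;
\item if $z_1z_2z_3=z_4z_5z_6$ with all $z_i\in W_k$, then $\tilde z_1\tilde z_2\tilde z_3=\tilde z_4\tilde z_5\tilde z_6$.
\end{enumerate}
\end{lem}
\begin{proof}
For $z$ in a field $\F$ as in the statement, let $h(z)$ be its number of poles, counted with multiplicity. This height is subadditive for sums, products and quotients. A nonzero $z$ has $h(z)$ zeros, so
\begin{equation}\label{eq:liouville}
\deg z\ge-2h(z).
\end{equation}
We claim that, for a suitable $\F$, every $z\in W_k$ has an approximation $z^*\in\F$ with $h(z^*)=O(k)$ and $\deg(z-z^*)\le4k-k^3/2$.

If $W_k$ has no element of positive odd degree, take $\F=\C(t^2)$. Subtracting a suitable polynomial in $t^2$ from $z$ leaves an element of negative degree, and Lemma~\ref{lem:gap} proves the claim.

Otherwise fix $w\in W_k$ of positive odd degree. For $z\in W_{2k}$, consider $A_2z-A_1w-A_0\in W_{6k}$, where the $A_i$ are polynomials of degree at most $2k$ in $t^2$. There are $6k+3$ unknown coefficients, and $6k+1$ linear conditions make the degree negative. So Lemma~\ref{lem:gap} gives a nontrivial choice with
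\[
\deg(A_2z-A_1w-A_0)<-k^3.
\]
Here $A_2\ne0$, since $A_1w$ and $A_0$ have degrees of different parity. Take first $z=w^2$. One root $w^*\in\mathbb K$ of $A_2Z^2-A_1Z-A_0$ satisfies $\deg(w-w^*)\le-k^3/2$. Put $\F=\C(t^2,w^*)$, so that $h(w^*)\le2k$. For $z\in W_k$, with its own polynomials $A_i$, the element $z^*=(A_1w^*+A_0)/A_2$ proves the claim.

The elements of negative degree form a subspace of $W_k$ of codimension at most $k+1$. Define the map to be zero on this subspace, and to be $z\mapsto z^*$ on a basis of a complement. Then every $z\in W_k$ has $h(\tilde z)=O(k^2)$ and $\deg(z-\tilde z)\le4k-k^3/2$. The difference of the two sides in (b) has height $O(k^2)$ and degree at most $6k-k^3/2$, so it vanishes by \eqref{eq:liouville}. The same argument shows that $1$ and $t^2$ are fixed.
\end{proof}

\begin{pro}\label{pro:field}
The series $\bx_\tau$, $\tau\in\Gamma$, generate an extension of $\C(t^2)$ of degree at most $2d$.
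\end{pro}
\begin{proof}
By Lemma~\ref{lem:exp}(c), the function $\xi:\Gamma\to\{\pm1\}$ has no nontrivial period. So on any subset of $\Gamma$ with at least two elements, some translate of $\xi$ is nonconstant. Passing repeatedly to the smaller level set, we write the indicator function of a single point as a product of at most $\log_2d$ factors $(1\pm\xi_{\rho\tau})/2$. Every character occurs in this indicator function. Hence every $\omega\in\hat\Gamma$ is a product of at most $\log_2d$ characters $\omega_i$ that occur in $\xi$, that is, with $\deg u_{\omega_i}=1$.

Let $b_\omega$ be the product of the corresponding $u_{\omega_i}$, with $b_1=1$. Then $\deg b_\omega\ge0$, and $W_k$ contains
\[
\alpha_\omega=b_\omega b_{\bar\omega},\qquad\beta_{\omega,\omega'}=b_\omega b_{\omega'}b_{\overline{\omega\omega'}},\qquad\gamma_\omega=u_\omega b_{\bar\omega}.
\]
The function $c(\omega,\omega')=\beta_{\omega,\omega'}/\alpha_{\omega\omega'}=b_\omega b_{\omega'}/b_{\omega\omega'}$ satisfies the cocycle identity
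\[
c(\omega,\omega')\,c(\omega\omega',\omega'')=c(\omega,\omega'\omega'')\,c(\omega',\omega'').
\]
After clearing denominators, this is an equality between two products of three elements of $W_k$. So $\tilde c(\omega,\omega')=\tilde\beta_{\omega,\omega'}/\tilde\alpha_{\omega\omega'}\in\F$ is also a cocycle.

The quotient $\tilde c/c$ takes values in the uniquely divisible group $\mathcal U=\{z\in\mathbb K:\deg(z-1)<0\}$. Let $\eta_\omega\in\mathcal U$ be the $d$-th root of $\prod_{\omega'}(\tilde c/c)(\omega,\omega')$, and put $b_\omega^*=\eta_\omega b_\omega$. Taking the product of the cocycle identity over $\omega''$ gives
\begin{equation}\label{eq:algebra}
b_\omega^*b_{\omega'}^*=\tilde c(\omega,\omega')\,b_{\omega\omega'}^*,\qquad b_1^*=1.
\end{equation}

Put $u_\omega^*=\tilde\gamma_\omega b_\omega^*/\tilde\alpha_\omega$. As $u_\omega=\gamma_\omega b_\omega/\alpha_\omega$, we have $\deg(u_\omega^*-u_\omega)<1$. If $\omega'\omega''=\omega$, then $z=u_{\omega'}u_{\omega''}b_{\bar\omega}$ lies in $W_k$ and
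\[
z\,\alpha_{\omega'}\alpha_{\omega''}=\gamma_{\omega'}\gamma_{\omega''}\beta_{\omega',\omega''}.
\]
By Lemma~\ref{lem:lift}(b) and \eqref{eq:algebra}, it follows that $u_{\omega'}^*u_{\omega''}^*=\tilde z\,b_\omega^*/\tilde\alpha_\omega$.

Now multiply \eqref{eq:fourier} by $b_{\bar\omega}$, apply the linear map $z\mapsto\tilde z$, and multiply by $b_\omega^*/\tilde\alpha_\omega$. We find that the $u_\omega^*$ also satisfy \eqref{eq:fourier}. By the uniqueness for \eqref{eq:formal}, $u_\omega^*=u_\omega$. So all $\bx_\tau$ lie in $\sum_\omega\F b_\omega^*$, which by \eqref{eq:algebra} is a subring of $\mathbb K$ of dimension at most $d$ over $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
The $\bx_\tau$ are $d$ distinct points of exact period $L$ for $t^2-Z^2$. Let $\nu$ be the total number of such points, so $d\le\nu$. By a theorem of Bousch \cite{Bousch} (see also \cite{Morton}), their Galois group over $\C(t^2)$ consists of all permutations that commute with the map.

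If $d=L$, transitivity and Proposition~\ref{pro:field} give $\nu\le2L$. This forces $L\le3$, because there are at least three cycles of each length $L\ge4$. If $d>L$, the $\bx_\tau$ meet two different cycles, so $\nu(\nu-L)\le2d\le2\nu$. Since $\nu\ge2L$ in this case, we get $L\le2$.
\end{proof}

\section{The Least Multiplicity for Radius Two}\label{sec:two}
Let $m=2n$ be large. The size $|B^n(2)|=(m^2+2m+2)/2$ is prime to $6$. Let $\Theta$ be the set of roots of $J(Z)=Z-f^6(Z)$, which is monic. It contains every point of period at most $3$.

The discriminant of $J$ is $\Delta(m)$ for a fixed polynomial $\Delta\in\Z[M]$. If $m$ is replaced by any algebraic integer, the roots of $J$ are algebraic integers at which $J'\equiv1\pmod2$, so they are simple. In particular $\Delta(-1\pm i)\ne0$, and there is a positive integer
\begin{equation}\label{eq:c0}
c_0\in\Delta(M)\,\Z[M]+(M^2+2M+2)\,\Z[M].
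\end{equation}

\subsection{Lattice Tilings}
We first show that $T$ is constant outside a bounded set.

\begin{lem}\label{lem:sparse}
Put $c_2=4c_0^2$. If $\Lambda$ gives a multiple tiling by $B^n(2)$ of index $N>c_2$, then $T=aG+U$, where $a\in\Z_{\ge0}$ and $U\in\Z[G]$ is supported on at most $c_2$ elements.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:char} and Theorem~\ref{thm:periodic}, $\chi(T)\in\Theta$ for all $\chi\ne1$. For $\theta\in\Theta$ and $g\in G$, put
\[
E_\theta(g)=\frac1N\sum_{\chi\ne1,\ \chi(T)=\theta}\overline{\chi(g)},
\]
and let $E(g)$ be the vector $(E_\theta(g))_{\theta\in\Theta}$. The coefficient of $g$ in $T$ is $(m+1)/N+\sum_\theta\theta E_\theta(g)$.

Let $J_\theta=J/(Z-\theta)$. The coefficient of $g$ in $J_\theta(T)$ is an algebraic integer, and it equals $J'(\theta)E_\theta(g)+J_\theta(m+1)/N$. So each difference $E_\theta(g)-E_\theta(g')$ becomes an algebraic integer when multiplied by $\Delta(m)$. It also does so when multiplied by $N$, which divides $m^2+2m+2$. By \eqref{eq:c0}, the number $c_0(E_\theta(g)-E_\theta(g'))$ is an algebraic integer. Its conjugates are obtained by changing $\theta$. Hence either $E(g)=E(g')$ or $\|E(g)-E(g')\|_2\ge1/c_0$.

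Parseval's identity gives $\sum_g\|E(g)\|_2^2<1$. So all but at most $c_2$ elements $g$ have $\|E(g)\|_2<1/(2c_0)$. These elements share the same vector $E(g)$, and hence the same coefficient $a$ in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $C=c_2^2+c_2+1$, and suppose that there is a multiple tiling of index $N>C$. Write $T=aG+U$ as in Lemma~\ref{lem:sparse}. Since $N$ is odd, every $\chi\ne1$ has $\chi(U)=\chi(T)$ and $\chi^2(U)=\chi^2(T)$. So all nonprincipal characters vanish on $U^2+U^{(2)}-me$, which is therefore a multiple of $G$. Its support has at most $C<N$ elements, so it is zero.

Let $u$ be the sum of the coefficients of $U$. Then
\[
u^2+u=m,\qquad aN=m+1-u=u^2+1.
\]
In particular $n$ is triangular, which proves (a).

Now let $m=v(v+1)$, so that $u=v$ or $u=-v-1$. If $u=v$, then $N$ is an odd divisor of $v^2+1$. If $u=-v-1$, we use that all coefficients of $U$ are at least $-a$. This gives $v+1\le ac_2$, and so $N\le2c_2(v+1)$. For large $v$, it follows that no index exceeds the odd part of $v^2+1$. This index is attained in Example~\ref{ex}(b), which proves (b).
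\end{proof}

\subsection{Arbitrary Centres}
We use two known results. The dilation lemma \cite[Lemma~3.1]{GT} says that, for $g$ as in Theorem~\ref{thm:arbitrary}, there is an integer $Q\ge1$ such that $\sum_{b\in B^n(2)}g(w-jb)=\lambda$ for all $w$ and all positive $j\equiv1\pmod Q$. By \cite[Theorem~2.1(i)]{BEG}, for a fixed finite set $S$ of primes, the largest divisor of $2n^2+2n+1$ composed of primes in $S$ is $O_{S,\varepsilon}(n^{1+\varepsilon})$.

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Write $B=B^n(2)$. Let $p$ be a prime that divides $|B|$ to a higher power than it divides $\lambda$. We show that $p\mid c_0$. The bound on $|\lambda|$ then follows from \cite{BEG}.

Let $I$ be the ideal of those $F\in R=\Z[\Z^n]$ for which the convolution $F*g$ is constant, and let $F(1)$ denote the sum of the coefficients of $F$. Convolving with the indicator function of $B$ shows that $|B|$ divides $\lambda F(1)$ for all $F\in I$. So $I$ lies in the maximal ideal $\mathfrak m=\{F:p\mid F(1)\}$. Choose a prime $\mathfrak q\subseteq\mathfrak m$ minimal over $I$. As $R/I$ is torsion-free, $R/\mathfrak q$ is a domain of characteristic zero. Write $z^b$ for the image of $b\in\Z^n$ in this domain.

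The dilation lemma gives $\sum_{b\in B}z^b(z^{Qb})^i=0$ for all $i\ge0$. By the Vandermonde determinant, the sum of $z^b$ over the points of $B$ in any coset of $\Lambda_0=\{b:z^{Qb}=1\}$ vanishes. For $b\in\Lambda_0$, the element $z^b$ is a root of unity congruent to $1$ modulo $\mathfrak m$, so its order is a power of $p$. Identify these roots of unity with complex ones, and extend $b\mapsto z^b$ from $\Lambda_0$ to a character $\chi$ of $\Z^n$ of $p$-power order. Then $\sum_{b\in B}\chi(b)=0$.

By Lemma~\ref{lem:char}, applied to $\Z^n/\ker\chi$, the number $x=\chi(T)$ satisfies $\sigma_2x=f(x)$. By Theorem~\ref{thm:periodic}, $x$ and its conjugates lie in $\Theta$. If $x$ were rational, then $x^2+x=m$ and $n$ would be triangular. So by \eqref{eq:cong}, two distinct elements of $\Theta$ are congruent modulo a prime above $p$. Hence $p\mid\Delta(m)$, and \eqref{eq:c0} gives $p\mid c_0$.
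\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
Question~\ref{que} is now answered for radius two, while for larger radii we have a lower bound in almost all dimensions. The following problems remain open.
\begin{enumerate}[label=(\alph*)]
\item We expect that, for fixed $r\ge2$ and large $n$, every multiple lattice tiling by $B^n(r)$ has index at most $2n+1$. Theorem~\ref{thm:two} proves this for $r=2$, and Example~\ref{ex}(a) shows that it would be sharp for odd $r$. For $r\ge3$ the main missing step is an analogue of Proposition~\ref{pro:degree}: the equation no longer expresses $\sigma_2x$ as a polynomial in $x$, so Theorem~\ref{thm:MS} does not apply.
\item We have not computed $n_0$ in Theorem~\ref{thm:two}. It would be interesting to know $\lambda(n,2)$ for every $n$.
\item Does the lower bound of Theorem~\ref{thm:arbitrary} hold for triangular $n$ when $g$ is nonnegative?
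\end{enumerate}

\end{document}
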